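\documentclass[letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmBprime}{Theorem B$'$}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{const}[proposition]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ctop}{\mathcal{C}_{\mathrm{top}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\s}{\mathfrak{s}}
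\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title{Primary decomposition fails for topologically slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smooth concordance group of topologically slice knots does not decompose according to the prime factors of the Alexander polynomial. This disproves both the left and the right primary decomposition conjecture of Cha. More precisely, for any nonempty finite set of primes we construct infinitely many topologically slice knots which are linearly independent modulo all knots whose Alexander polynomial omits at least one of these primes. In particular, the group is not generated by knots whose Alexander polynomials have a bounded number of prime factors. We also prove the analogous statement for topological concordance of algebraically slice knots.
\end{abstract}

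\maketitle

\section{Introduction}

Let $\C$ be the group of oriented knots in $S^3$ modulo smooth concordance, and let $\Ctop$ be the corresponding group for locally flat concordance. The kernel $\T$ of the map $\C\to\Ctop$ consists of the classes of \emph{topologically slice} knots. By work of Freedman~\cite{FQ90}, it contains the subgroup $\C_\Delta$ of classes of knots with Alexander polynomial one. Hedden, Livingston and Ruberman~\cite{HLR12} showed that $\T/\C_\Delta$ is infinitely generated. This paper concerns the way in which this quotient depends on the Alexander polynomial.

By a \emph{prime} we mean an irreducible element $\lambda$ of $\Lambda=\Q[t^{\pm1}]$ which divides the Alexander polynomial of some knot. We do not distinguish $\lambda$ from its associates or from $\lambda^*(t)=\lambda(t^{-1})$. Let $\C^\lambda\subset\C$ and $\Ctop^\lambda\subset\Ctop$ be the subgroups of classes containing a knot whose Alexander polynomial is coprime to $\lambda$, and put $\T^\lambda=\T\cap\C^\lambda$. Let $\T_\lambda\subset\T$ be the subgroup of classes containing a knot whose Alexander polynomial has no prime factor other than $\lambda$. Inclusions and projections give homomorphisms
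\[
\Phi_L\colon\bigoplus_\lambda\T_\lambda/\C_\Delta\longrightarrow\T/\C_\Delta
\qquad\text{and}\qquad
\Phi_R\colon\T/\C_\Delta\longrightarrow\bigoplus_\lambda\T/\T^\lambda .
\]
The left and right \emph{primary decomposition conjectures} of Cha~\cite{Cha21} predict that $\Phi_L$ and $\Phi_R$, respectively, are isomorphisms.

The model for these conjectures is Levine's decomposition of the algebraic concordance group over $\Q$~\cite{Lev69}, whose integral version was analyzed by Stoltzfus~\cite{Sto77}. Casson--Gordon invariants and von Neumann $\rho$-invariants have similar splitting properties~\cite{Kim05,KK08,CHL11}. Cha proved that the conjectures hold on a large subgroup of $\T$, in which infinitely many primary parts have infinite rank. In the negative direction, Kim and Livingston~\cite{KL14} showed that the high dimensional splitting theorems fail in $\C$, and Livingston~\cite{Liv19} showed that a primary decomposition of $\T$ could not be inherited from one of $\C$. To our knowledge the conjectures for $\T$ itself have remained open. We show that both are false.

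\begin{thmx}\label{thm:A}
Neither $\Phi_L$ nor $\Phi_R$ is surjective. Both cokernels have infinite rank.
\end{thmx}

The failure is not confined to particular primes, or to pairs of primes. Theorem~\ref{thm:A} is a consequence of the following more general statement.

\begin{thmx}\label{thm:B}
Let $\lambda_1,\dots,\lambda_k$ be distinct primes, where $k\geq1$. There is an infinite family of topologically slice knots which is linearly independent in
\[
\C/(\C^{\lambda_1}+\dots+\C^{\lambda_k}).
\]
\end{thmx}

For $k=1$ this says that $\T/\T^\lambda$ has infinite rank for every prime $\lambda$, which Cha obtained for an infinite family of primes. For $k\geq2$, either conjecture would force every topologically slice knot to vanish in the displayed quotient.

Part of our argument is insensitive to smooth structures. It shows that primary decomposition also fails in topological concordance, and that it does so for reasons which algebraic concordance does not detect.

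\begin{thmBprime}
Let $R$ be a knot whose Alexander polynomial is square-free, with prime factors $\lambda_1,\dots,\lambda_k$, where $k\geq1$. There is an infinite family of knots $\{K_n\}$, all algebraically concordant to $R$ and with the same Alexander polynomial as $R$, which is linearly independent in
\[
\Ctop/(\Ctop^{\lambda_1}+\dots+\Ctop^{\lambda_k}).
\]
The algebraically slice knots $K_n\cs-R$ are also linearly independent in this quotient.
\end{thmBprime}

Our method resembles one used by Davis, Nagel, Park and Ray for knots in $S^1\times S^2$. They tie a knot into a slice pattern in such a way that it becomes visible only in a cover~\cite[Section~4]{DNPR18}. They also evaluate a signature defect at two different characters in order to eliminate a quantity which cannot be computed, namely the framing induced by an unknown slice disk~\cite[Proposition~6.1]{DNPR18}. In our problem the quantities which cannot be computed are the contributions of unknown summands from $\C^{\lambda_1},\dots,\C^{\lambda_k}$. We eliminate them by evaluating a signature defect at $2^k$ coefficient systems and forming an alternating sum. For $k=2$ this is an $L^2$ counterpart of the additivity test which Kim and Livingston applied to correction terms. What remains of the sum is the contribution of a knot tied along a curve which survives at all $k$ primes simultaneously.

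Signatures alone cannot prove Theorem~\ref{thm:B}, since its examples are topologically slice. We arrange that the relevant curve dies at one prime in the complement of a locally flat disk, and we use correction terms to show that it cannot do so in the complement of a smooth one. This division of labor between the two kinds of invariants is due to Cochran--Harvey--Horn~\cite{CHH13} and Cha--Kim~\cite{CK21}, and we use a computation of Cha and Kim as an input. We do not address the injectivity of $\Phi_L$ and $\Phi_R$, or the versions of the conjectures for the graded pieces of the bipolar filtration.

\subsection*{Outline}
Section~\ref{sec:prelims} collects what we need about satellites and signatures. In Section~\ref{sec:top} we introduce the alternating sum and prove Theorem~B$'$. In Section~\ref{sec:slice} we construct our topologically slice examples and prove Theorems~\ref{thm:A} and~\ref{thm:B}, assuming one proposition about smooth slice disks. That proposition is proved in Section~\ref{sec:smooth}. Section~\ref{sec:app} records some consequences.

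\section{Preliminaries}\label{sec:prelims}

For a knot $K$ we write $E_K$ for its exterior, $M_K$ for its zero framed surgery, $\overline K$ for its mirror image, and $-K$ for the reverse of $\overline K$. The rational Alexander module is $A_K=H_1(M_K;\Lambda)$. It carries the nonsingular Blanchfield form, and $A_{K\#K'}$ is the orthogonal sum of $A_K$ and $A_{K'}$. We identify $A_{-K}$ with $A_K$; the two have the same submodules and the same isotropic submodules. A curve in $E_K$ having linking number zero with $K$ determines an element of $A_K$ up to a power of $t$, which we denote by the same letter.

For a prime $\lambda$, the \emph{$\lambda$-part} of $A_K$ is the submodule of elements annihilated by a power of $\lambda\lambda^*$. The module $A_K$ is the orthogonal sum of its parts, so the Blanchfield form is nonsingular on each of them. We write $y_\lambda$ for the component of $y\in A_K$ in the $\lambda$-part. A submodule contains $y$ if and only if it contains every $y_\lambda$.

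If $\Delta_K$ is square-free, then $A_K$ is cyclic and has only finitely many submodules. In that case $A_K$ is generated by a curve which is unknotted in $S^3$. Indeed, some integer multiple of a generator is represented by a curve, and we may change crossings of that curve with itself. Every finite set of primes is the set of prime factors of a square-free Alexander polynomial. To see this, normalize each $\lambda$ to be a primitive integer polynomial, so that $\lambda(1)=\pm1$. Take the product of $\lambda$ over the symmetric primes and of $\lambda\lambda^*$ over the others, and apply Seifert's realization theorem~\cite{Sei35}.

\subsection{Satellites}
Let $c$ be a framed knot in a closed oriented $3$-manifold $Y$, and let $J$ be a knot in $S^3$. Remove a tubular neighborhood $\nu c$ from $Y$ and glue in $E_J$, matching the meridian of $J$ with the framing curve of $c$ and the longitude of $J$ with the meridian of $c$. Call the resulting oriented manifold $Y(c;J)$.

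\begin{const}\label{const:V}
Glue $Y\times I$ to $M_J\times I$ by identifying $\nu c\times\{1\}$ with the surgery solid torus in $M_J\times\{1\}$. This gives a $4$-manifold $V$ with
\[
\partial V=Y(c;J)\sqcup-Y\sqcup-M_J .
\]
Up to homotopy, $V$ is obtained from $Y\sqcup M_J$ by identifying $c$ with a meridian of $J$. The group $\pi_1(V)$ is the quotient of $\pi_1(Y(c;J))$ by the normal closure of the longitude of $J$.
\end{const}

If $c$ is a zero framed unknot in $S^3$, then $S^3(c;J)\cong S^3$. A knot $R$ disjoint from $c$ then becomes the \emph{satellite} $R(c;J)$, whose zero framed surgery is $M_R(c;J)$. The operation may be performed along the components of an unlink, in any order. When $c$ is a suitably oriented meridian of $R$, the satellite is $R\cs J$. When $c$ has linking number zero with $R$, the satellite is algebraically concordant to $R$, and there is an isometry $A_{R(c;J)}\cong A_R$ which is the identity on curves disjoint from $\nu c$; see~\cite{LM85}. We use this identification without further comment.

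\subsection{First order signatures}
Let $\pi=\pi_1(M_K)$ and let $Q\subset A_K$ be a submodule. Denote by $\pi_Q$ the normal subgroup of elements of $[\pi,\pi]$ whose class in $A_K$ lies in $Q$. Then $\pi/\pi_Q$ is an extension of $\Z$ by a torsion-free abelian group, so it is poly-(torsion-free abelian), or \emph{PTFA}. Define
\[
\rho(K,Q)=\rho(M_K,\ \pi\to\pi/\pi_Q)\in\R
\]
to be the associated von Neumann $\rho$-invariant; compare~\cite{CHL09}.

We recall the following facts from~\cite{COT03,COT04}. The invariant $\rho(M,\phi)$ depends only on the kernel of $\phi$, and it vanishes if $\phi$ is trivial. If $\phi$ extends over a $4$-manifold bounded by $M$, then $\rho(M,\phi)$ is the difference between the $L^2$-signature and the ordinary signature of that manifold. The number $\rho_0(K)=\rho(K,A_K)$ is the average of the Levine--Tristram signature function of $K$ over the unit circle.

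If $W$ is the exterior of a locally flat slice disk for $K$, we call $\ker(A_K\to H_1(W;\Lambda))$ the \emph{kernel of the disk}.

\begin{proposition}\label{prop:rho}
The following hold for every submodule $Q$ of the relevant Alexander module.
\begin{enumerate}
\item $\rho(-K,Q)=-\rho(K,Q)$.
\item $\rho(R\cs J,Q)=\rho(R,Q\cap A_R)+\rho(J,Q\cap A_J)$.
\item Let $c$ be an unknot having linking number zero with $R$. Then $\rho(R(c;J),Q)$ equals $\rho(R,Q)$ if $c\in Q$, and it equals $\rho(R,Q)+\rho_0(J)$ if $c\notin Q$.
\item The kernel $P$ of a locally flat slice disk for $K$ is isotropic, and $\rho(K,Q)=0$ whenever $P\subset Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first item holds since $M_{-K}=-M_K$.

The next two are standard; see~\cite[Proposition~3.2]{COT04} and~\cite[Lemma~2.3]{CHL09}. We recall the argument. In both cases the zero framed surgery is $M_R(c;J)$. The longitude of $J$ lies in the second derived subgroup, so the projection $\phi$ to $\Gamma=\pi/\pi_Q$ extends over the manifold $V$ of Construction~\ref{const:V}. Either $\phi(c)$ has infinite order, and then $H_1(c;\Z\Gamma)=0$, or $\phi$ is trivial on $\pi_1(M_J)$. Thus $H_1(c)\to H_1(M_J)$ is injective with both $\Z$ and $\Z\Gamma$ coefficients. By the Mayer--Vietoris sequence, $H_2(V)$ is carried by the boundary for both coefficient systems, so both signatures of $V$ vanish. Hence
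\[
\rho(M_R(c;J),\phi)=\rho(M_R,\phi)+\rho(M_J,\phi).
\]
This gives (2). In the situation of (3), the image of $\pi_1(M_J)$ lies in the abelian group $[\pi,\pi]/\pi_Q$. It is therefore the cyclic group generated by $\phi(c)$, which is trivial if $c\in Q$ and infinite otherwise.

For (4), the kernel is isotropic by~\cite[Theorem~4.4]{COT03}. By~\cite[Theorem~4.2]{COT03}, $\rho(M_K,\phi)=0$ for every homomorphism $\phi$ to a PTFA group which extends over $G=\pi_1(W)$. Let $Q'$ be the image of $Q$ in $H_1(W;\Lambda)$, and define $G_{Q'}\subset G$ in the same way as $\pi_Q$. If $P\subset Q$, then $Q$ is the full preimage of $Q'$. So $\pi\to G/G_{Q'}$ has kernel $\pi_Q$, and $\rho(K,Q)=0$.
\end{proof}

\subsection{Companion knots}
We will need knots which are seen by $\rho_0$ but not by the Ozsv\'ath--Szab\'o correction term $d$. Families with linearly independent values of $\rho_0$ go back to~\cite{COT04}.

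\begin{lemma}\label{lem:companions}
Let $\E\subset\R$ be a finite dimensional $\Q$-subspace. There is an infinite family $\{J_n\}$ of reversible knots such that the numbers $\rho_0(J_n)$ are linearly independent over $\Q$ in $\R/\E$, and
\[
d(S^3_{1}(J_n))=d(S^3_{-1}(J_n))=0\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
For $m\geq1$, let $T_m$ be the twist knot with signature $-2$ and Alexander polynomial $mt^2-(2m-1)t+m$. This polynomial has roots $e^{\pm i\theta_m}$ with $0<\theta_m<\pi$, and $\rho_0(T_m)=-2+2\theta_m/\pi$. For a prime number $p$ consider $T_p\cs\overline{T_1}$. This knot is reversible and alternating, and it has signature zero. So its $\pm1$ surgeries have vanishing correction terms by~\cite[Corollary~1.5]{OS03b}. Since $\theta_1=\pi/3$, we have
\[
\rho_0(T_p\cs\overline{T_1})=2\theta_p/\pi-2/3 .
\]

A rational linear relation among these numbers would make some nontrivial product $\prod_p(e^{i\theta_p})^{a_p}$, with $a_p\in\Z$, a root of unity. By the Newton polygon, $e^{i\theta_p}$ has valuation $\pm1$ at every place of $\overline\Q$ above $p$, and valuation $0$ at all other finite places. Hence there is no such relation. The span of these numbers meets $\E$ in a finite dimensional space, so after discarding finitely many $p$ the remaining numbers are independent modulo $\E$.
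\end{proof}

\section{Knots which do not split in topological concordance}\label{sec:top}

In this section we prove Theorem~B$'$. Fix distinct primes $\lambda_1,\dots,\lambda_k$ with $k\geq1$.

\begin{definition}
Let $K$ be a knot and let $P\subset A_K$ be a submodule. For $S\subset\{1,\dots,k\}$ put
\[
P_S=\{y\in A_K\mid y_{\lambda_i}\in P\text{ for all }i\in S\}.
\]
This is a submodule containing $P$. Define
\[
\delta(K,P)=\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}\rho(K,P_S).
\]
We say that $y\in A_K$ \emph{survives} modulo $P$ if $y_{\lambda_i}\notin P$ for every $i\in\{1,\dots,k\}$.
\end{definition}

\begin{proposition}\label{prop:delta}
The invariant $\delta$ has the following properties.
\begin{enumerate}
\item $\delta(-K,P)=-\delta(K,P)$ and $\delta(K\cs K',P)=\delta(K,P\cap A_K)+\delta(K',P\cap A_{K'})$.
\item If $P$ is the kernel of a locally flat slice disk for $K$, then $\delta(K,P)=0$.
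\item If some $\lambda_i$ does not divide $\Delta_K$, then $\delta(K,P)=0$ for every $P$.
\item Let $c$ be an unknot having linking number zero with $R$. Then
\[
\delta(R(c;J),P)=
\begin{cases}
\delta(R,P)-\rho_0(J)&\text{if $c$ survives modulo $P$,}\\
\delta(R,P)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $P_S\cap A_K=(P\cap A_K)_S$, the first item follows from Proposition~\ref{prop:rho}(1) and~(2). The second follows from Proposition~\ref{prop:rho}(4), because $P\subset P_S$.

If $\lambda_i$ does not divide $\Delta_K$, then $y_{\lambda_i}=0$ for all $y$. So $P_S=P_{S\cup\{i\}}$ for every $S$, and the terms of $\delta(K,P)$ cancel in pairs.

For the last item, let $S_0=\{i\mid c_{\lambda_i}\in P\}$. Then $c\in P_S$ if and only if $S\subset S_0$. By Proposition~\ref{prop:rho}(3),
\[
\delta(R(c;J),P)-\delta(R,P)=\rho_0(J)\sum_{S\not\subset S_0}(-1)^{|S|}=-\rho_0(J)\sum_{S\subset S_0}(-1)^{|S|}.
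\]
The final sum is $1$ if $S_0$ is empty and $0$ otherwise.
\end{proof}

The next observation supplies curves which survive.

\begin{lemma}\label{lem:survive}
Suppose that $\gamma$ generates $A_R$, that $P\subset A_R$ is isotropic, and that the prime $\lambda$ divides $\Delta_R$. Then $\gamma_\lambda\notin P$.
\end{lemma}

\begin{proof}
The element $\gamma_\lambda$ generates the $\lambda$-part of $A_R$. This part is nonzero and the Blanchfield form on it is nonsingular, so it is not contained in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~B$'$]
Let $\E$ be the $\Q$-span of the finitely many numbers $\rho(R,Q)$, and let $\{J_n\}$ be given by Lemma~\ref{lem:companions}. Choose an unknot $\gamma$ which generates $A_R$, and put $K_n=R(\gamma;J_n)$. These knots are algebraically concordant to $R$ and have Alexander polynomial $\Delta_R$.

Consider integers $a_n$, almost all zero, an integer $b$, and knots $L_i$ with $\lambda_i\nmid\Delta_{L_i}$, such that
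\[
N=\Big(\mathop{\#}_n a_nK_n\Big)\cs bR\cs L_1\cs\cdots\cs L_k
\]
is topologically slice. Both assertions of the theorem follow if we show that every $a_n$ vanishes.

Let $P$ be the kernel of a slice disk for $N$. By Proposition~\ref{prop:delta}(1) and~(2), the values of $\delta$ on the summands of $N$ add up to zero, where on each summand we use the intersection of $P$ with its Alexander module. Each of these intersections is isotropic. The summands $L_i$ contribute zero by Proposition~\ref{prop:delta}(3), and the copies of $\pm R$ contribute elements of $\E$. In each copy of $\pm K_n$ the curve $\gamma$ survives by Lemma~\ref{lem:survive}, so this copy contributes $\mp\rho_0(J_n)$ modulo $\E$. Thus $\sum_na_n\rho_0(J_n)\in\E$, and every $a_n$ is zero.
\end{proof}

\section{Topologically slice knots which do not split}\label{sec:slice}

We now prove Theorems~\ref{thm:A} and~\ref{thm:B}. Enlarging the set of primes only strengthens Theorem~\ref{thm:B}. We therefore assume throughout this section that $k\geq2$ and $\lambda_1=t-2$.

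Let $R_0$ be the knot $9_{46}$, with the chirality used in~\cite{CK21}. It has Alexander polynomial $(t-2)(2t-1)$, whose only prime factor is $\lambda_1$. It bounds a genus one Seifert surface made of a disk and two unknotted, untwisted bands. Let $\alpha$ and $\beta$ be small meridians of the two bands; in~\cite{CK21} these are called $\alpha_D$ and $\alpha_J$ respectively. Cutting the band encircled by $\beta$ turns $R_0\cup\beta$ into a three component unlink. Hence $R_0$ and $\beta$ bound disjoint smooth disks in $D^4$.

Let $D$ be the positive untwisted Whitehead double of the right handed trefoil, which is topologically slice~\cite{FQ90}, and put
\[
K_0=R_0(\alpha;D).
\]
The knot $K_0$ is smoothly slice, as one sees by cutting the band encircled by $\alpha$.

\begin{const}\label{const:knots}
Choose a knot $R$ whose Alexander polynomial is square-free with prime factors $\lambda_2,\dots,\lambda_k$, and an unknot $\gamma$ which generates $A_R$. Form the slice knot
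\[
R^+=R_0\cs R\cs-R ,
\]
with $\alpha$ and $\beta$ lying in the first summand and $\gamma$ in the second. Let $\gamma'$ be a nearby zero framed pushoff of $\gamma$, so that $\gamma$ and $\gamma'$ cobound an annulus $F_0$ disjoint from $R^+$. The curves $\alpha,\beta,\gamma,\gamma'$ bound disjoint disks in $S^3$, which we take to miss the interior of $F_0$.

Join $\beta$ to $\gamma'$ by a band which misses $R^+$, and which meets these four disks and $F_0$ only at its ends. Call the band sum $\eta$. Then $\alpha\cup\eta\cup\gamma$ is an unlink, each of its components has linking number zero with $R^+$, and
\begin{equation}\label{eq:eta}
\eta=\pm t^a\beta\pm t^b\gamma\quad\text{in }A_{R^+}
\end{equation}
for some integers $a$ and $b$.

Let $\E$ be the $\Q$-span of the finitely many numbers $\rho(K_0,Q)$ and $\rho(R,Q)$, and let $\{J_n\}_{n\geq1}$ be given by Lemma~\ref{lem:companions}. For $n\geq1$ define
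\[
K_n=R^+(\alpha;D)(\eta;J_n)(\gamma;\overline{J_n})=(K_0\cs R\cs-R)(\eta;J_n)(\gamma;\overline{J_n}).
\]
Since $J_n$ is reversible, the orientations of $\eta$ and $\gamma$ do not matter. From now on $\beta$ denotes a parallel copy of the original curve, disjoint from $\eta$.
\end{const}

The purpose of the second companion $\overline{J_n}$ is to cancel the first, by an argument of Cochran and Davis~\cite{CD15}.

\begin{lemma}\label{lem:topslice}
Each $K_n$ is topologically slice.
\end{lemma}

\begin{proof}
Write $J=J_n$. As $D$ is topologically slice, $K_n$ is topologically concordant to $K'=R^+(\eta;J)(\gamma;\overline J)$. It suffices to treat $K'$.

Take disjoint disks in $D^4$ bounded by $R_0$ and by the original curve $\beta$. The boundary connected sum of the first with a slice disk for $R\cs-R$ is a slice disk $\Delta$ for $R^+$. The union of the second with the band and with $F_0$, pushed into the interior of $D^4$, is an annulus $F$ which is disjoint from $\Delta$ and has boundary $\eta\cup\gamma$. Since $\eta$ and $\gamma$ have linking number zero, the normal bundle of $F$ has a trivialization which restricts to the zero framing on both.

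Using this trivialization, replace $\nu F=S^1\times D^2\times I$ by $E_J\times I$, with the gluing of Section~\ref{sec:prelims} at every level. Call the result $X$. The two ends of $E_J\times I$ inherit opposite orientations, so $\partial X\cong S^3$ and $\Delta\subset X$ is a disk bounded by $K'$. The manifold $X$ is a homology ball, because $E_J$ admits a homology equivalence to $S^1\times D^2$ which is a homeomorphism on the boundary.

The meridian of $J$ is identified with the zero framed longitude of $\eta$, which is nullhomotopic in $S^3\setminus(\eta\cup\gamma)$. So $\pi_1(E_J)$ maps trivially to $\pi_1(X)$. In particular the longitude of $J$ is trivial in $\pi_1(X)$. This longitude is a meridian of $F$, and so it normally generates $\pi_1(D^4\setminus\nu F)$. Thus $X$ is simply connected, and it is homeomorphic to $D^4$ by Freedman's theorem~\cite{FQ90}.
\end{proof}

The disk in this proof is built from one whose kernel contains $\beta$. The following proposition says that no smooth disk behaves in this way, even after we add an arbitrary summand. We prove it in Section~\ref{sec:smooth}.

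\begin{proposition}\label{prop:smooth}
Let $n\geq1$, and let $N'$ be a knot such that $N=\pm K_n\cs N'$ is smoothly slice. Then the kernel of a smooth slice disk for $N$ does not contain the element $\beta$ of the first summand.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the knots $\{K_n\}_{n\geq1}$, which are topologically slice by Lemma~\ref{lem:topslice}. Suppose that
\[
N=\Big(\mathop{\#}_{n\geq1} a_nK_n\Big)\cs L_1\cs\cdots\cs L_k
\]
is smoothly slice, where almost all $a_n$ are zero and $\lambda_i\nmid\Delta_{L_i}$. Let $P$ be the kernel of a smooth slice disk.

Consider one copy of $\pm K_n$ in $N$, and let $P'$ be the intersection of $P$ with its Alexander module $A_{R^+}=A_{R_0}\oplus A_R\oplus A_{-R}$. The element $\beta$ lies in the $\lambda_1$-part, while $\gamma_{\lambda_1}=0$. In particular $\gamma$ does not survive modulo $P'$.

On the other hand, $\eta$ does survive. By~\eqref{eq:eta} we have $\eta_{\lambda_1}=\pm t^a\beta$, and this is not in $P'$ by Proposition~\ref{prop:smooth}. For $i\geq2$ we have $\eta_{\lambda_i}=\pm t^b\gamma_{\lambda_i}$, and this is not in $P'$ by Lemma~\ref{lem:survive} applied to the isotropic submodule $P'\cap A_R$. Applying Proposition~\ref{prop:delta}(4) twice gives
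\[
\delta(K_n,P')=\delta(K_0\cs R\cs-R,\,P')-\rho_0(J_n).
\]
The first term on the right lies in $\E$, by Proposition~\ref{prop:delta}(1).

Now add the values of $\delta$ over all summands of $N$. The total is zero by Proposition~\ref{prop:delta}(1) and~(2), and the knots $L_i$ contribute nothing by Proposition~\ref{prop:delta}(3). Hence $\sum_na_n\rho_0(J_n)\in\E$, and every $a_n$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose distinct primes $\lambda$ and $\mu$. By Theorem~\ref{thm:B}, the group $G=\T/(\T^\lambda+\T^\mu)$ has infinite rank. We show that both cokernels surject onto $G$.

For every prime $\nu$, the subgroup $\T_\nu$ lies in $\T^\lambda$ or in $\T^\mu$. So the projection $\T/\C_\Delta\to G$ vanishes on the image of $\Phi_L$. Similarly, the surjection
\[
\bigoplus_\nu\T/\T^\nu\longrightarrow G,\qquad(x_\nu)_\nu\longmapsto x_\lambda-x_\mu,
\]
vanishes on the image of $\Phi_R$.
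\end{proof}

\section{Smooth slice disks and correction terms}\label{sec:smooth}

This section contains the proof of Proposition~\ref{prop:smooth}. Write $\Sigma_r(K)$ for the $r$-fold cyclic branched cover of a knot $K$. If $\s$ is a $\spinc$ structure on a rational homology sphere $Y$ and $x\in H_1(Y;\Z)$, then $\s+x$ denotes the translate of $\s$ by the Poincar\'e dual of $x$.

We use the following facts about correction terms from~\cite{OS03a}. They are additive under connected sum, they change sign under orientation reversal, and $d(Y,\s)=0$ whenever $\s$ extends over a smooth rational homology ball bounded by $Y$. We also recall that if $K$ is smoothly slice and $r$ is a prime number, then the $r$-fold cyclic cover of $D^4$ branched along a slice disk is a rational homology ball with boundary $\Sigma_r(K)$~\cite{CG86}.

The computation which we need is due to Cha and Kim. It extends the case $r=3$ from~\cite{CHH13}.

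\begin{theorem}[{\cite[Theorem~5.4]{CK21}}]\label{thm:CK}
Let $r$ be an odd prime number, so that $H_1(\Sigma_r(K_0);\Z)\cong(\Z/(2^r-1))^2$. Let $\s_0$ be the $\spinc$ structure induced by the unique spin structure on $\Sigma_r(K_0)$, and let $x_0$ be the homology class of a lift of $\beta$. Then
\[
d(\Sigma_r(K_0),\s_0+jx_0)\leq-\tfrac32
\]
for some integer $j$.
\end{theorem}

To transfer this information from $K_0$ to $K_n$, we show that the companions $J_n$ and $\overline{J_n}$ have no effect on correction terms. A related statement for satellite knots in $S^3$ appears in~\cite{KP18}.

\begin{lemma}\label{lem:d}
Let $c$ be a framed knot in a rational homology sphere $Y$. Let $J$ be a knot with $d(S^3_1(J))=d(S^3_{-1}(J))=0$, and put $Y'=Y(c;J)$. There are an isomorphism $h\colon H_1(Y;\Z)\to H_1(Y';\Z)$, which is the identity on curves disjoint from $\nu c$, and a bijection $\s\mapsto\s'$ of $\spinc$ structures, such that
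\begin{enumerate}
\item $(\s+x)'=\s'+h(x)$ for all $x\in H_1(Y;\Z)$,
\item $c_1(\s)$ and $c_1(\s')$ have the same order, and
\item $d(Y',\s')=d(Y,\s)$.
\end{enumerate}
\end{lemma}

We defer its proof until after that of the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Replacing $N$ by $-N$ if necessary, we assume that $N=K_n\cs N'$. Let $W$ be the exterior of a smooth slice disk for $N$, and suppose that $\beta$ lies in the kernel of this disk. Then, for some integer $m\geq1$, the $m$-th multiple of a lift of $\beta$ is integrally nullhomologous in the infinite cyclic cover of $W$.

Choose an odd prime number $r>m$. The integer $2$ has order $r$ modulo any prime number dividing $2^r-1$, so every such prime number exceeds $r$. Thus $m$ is coprime to $2^r-1$.

The curves $\eta$ and $\gamma$ each have $r$ disjoint lifts to the $r$-fold branched cover. Therefore $\Sigma_r(N)$ is obtained from
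\[
\Sigma_r(K_0)\cs Y,\qquad\text{where }Y=\Sigma_r(R\cs-R\cs N'),
\]
by $2r$ operations of the kind considered in Lemma~\ref{lem:d}, each with companion $J_n$ or $\overline{J_n}$. We use that lemma to identify the homology groups and the $\spinc$ structures of the two manifolds. The class $x\in H_1(\Sigma_r(N);\Z)$ of a lift of $\beta$ then corresponds to $(x_0,0)$. In particular, $(2^r-1)x=0$.

Let $Z$ be the $r$-fold cyclic cover of $D^4$ branched along the slice disk. By the choice of $m$, the class $mx$ vanishes in $H_1(Z;\Z)$. Since $m$ is coprime to the order of $x$, the class $x$ itself vanishes there. So the Poincar\'e dual of $x$ is the restriction of a class in $H^2(Z;\Z)$.

The group $H^2(Z;\Z)$ is finite, and translating a $\spinc$ structure by $a$ changes $c_1$ by $2a$. We may therefore choose a $\spinc$ structure on $Z$ whose first Chern class has order a power of two. Let $\s$ be its restriction to $\Sigma_r(N)$. The group $H^2(\Sigma_r(K_0);\Z)$ has odd order, so Lemma~\ref{lem:d}(2) shows that $\s$ corresponds to $\s_0\cs\s_Y$ for some $\spinc$ structure $\s_Y$ on $Y$. For every integer $j$ the structure $\s+jx$ extends over $Z$, and hence
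\[
0=d(\Sigma_r(N),\s+jx)=d(\Sigma_r(K_0),\s_0+jx_0)+d(Y,\s_Y).
\]
It follows that $d(\Sigma_r(K_0),\s_0+jx_0)$ does not depend on $j$.

Finally, $K_0$ is smoothly slice. The same choice of $\spinc$ structure, made on the branched cover of a slice disk for $K_0$, shows that $\s_0$ extends over a rational homology ball. So $d(\Sigma_r(K_0),\s_0+jx_0)=0$ for $j=0$, and therefore for all $j$. This contradicts Theorem~\ref{thm:CK}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:d}]
We first recall an inequality of Ozsv\'ath and Szab\'o. A closed $3$-manifold $M$ with $b_1(M)\leq1$ has standard $HF^\infty$, so each torsion $\spinc$ structure on it has a bottom correction term $d_b$. This agrees with $d$ when $b_1(M)=0$, and it is additive under connected sum~\cite{LR14}. Suppose that $M$ bounds a smooth negative semidefinite $4$-manifold $X$ with $H^1(X;\Z)=0$, and that $\mathfrak t$ is a $\spinc$ structure on $X$ whose restriction to $M$ is torsion. Then~\cite[Theorem~9.15]{OS03a} states that
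\begin{equation}\label{eq:OS}
c_1(\mathfrak t)^2+b_2^-(X)\leq4d_b(M,\mathfrak t|_M)+2b_1(M).
\end{equation}
By~\cite[Proposition~4.12]{OS03a} and our hypothesis on $J$, the unique torsion $\spinc$ structure on $M_J$ satisfies
\[
d_b(M_J)=d(S^3_{-1}(J))-\tfrac12=-\tfrac12,\qquad
d_b(-M_J)=-d(S^3_{1}(J))-\tfrac12=-\tfrac12 .
\]

Now let $V$ be the manifold of Construction~\ref{const:V}. By the Mayer--Vietoris sequence, the inclusions of $Y$ and $Y'$ into $V$ induce isomorphisms on first homology. We define $h$ to be the composite of the first with the inverse of the second. The same sequence shows that $H_2(V;\Z)\cong\Z$ is generated by a surface $G\subset M_J$. In particular $H^1(V;\Z)=0$, and the intersection form of $V$ is zero.

By the universal coefficient theorem, a class in $H^2(V;\Z)$ is torsion exactly when it vanishes on $G$, and the torsion subgroup restricts isomorphically to both $H^2(Y;\Z)$ and $H^2(Y';\Z)$. Since $G\cdot G=0$, the first Chern class of any $\spinc$ structure is even on $G$. So $V$ has torsion $\spinc$ structures, and these restrict bijectively to the $\spinc$ structures on $Y$ and to those on $Y'$. This defines $\s\mapsto\s'$ and proves (2). If $x$ is a curve in $Y\setminus\nu c$, then the annulus $x\times I\subset Y\times I$ is properly embedded in $V$ and misses $G$. Its dual class is therefore torsion, and it restricts to the duals of $x$ and $h(x)$. This proves (1).

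To prove (3), remove neighborhoods of two arcs from $V$ to obtain a manifold $X$ with boundary $Y'\cs-Y\cs-M_J$. We still have $H^1(X;\Z)=0$, and the intersection form is still zero. Apply~\eqref{eq:OS} to the torsion $\spinc$ structure which extends $\s$ and $\s'$. This gives
\[
0\leq4\big(d(Y',\s')-d(Y,\s)-\tfrac12\big)+2,
\]
that is, $d(Y,\s)\leq d(Y',\s')$. The same argument applied to $-X$ gives the opposite inequality.
\end{proof}

\section{Applications}\label{sec:app}

The left primary decomposition conjecture implies that $\T$ is generated by knots whose Alexander polynomials have at most one prime factor. No bound on the number of factors suffices.

\begin{corollary}
For every $m$, the quotient of $\T$ by the subgroup generated by topologically slice knots whose Alexander polynomials have at most $m$ distinct prime factors has infinite rank. The same holds for the subgroup generated by topologically slice knots whose Alexander polynomials have degree at most $2m$. Both statements remain true if $\T$ is replaced by the topological concordance group of algebraically slice knots, and the generators by algebraically slice knots.
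\end{corollary}

\begin{proof}
Choose any $m+1$ distinct primes. An Alexander polynomial with at most $m$ prime factors is coprime to one of them, so Theorems~\ref{thm:B} and~B$'$ apply. Every prime factor contributes at least two to the degree of an Alexander polynomial, which gives the statements about degrees.
\end{proof}

Suppose that $\Delta_K=fg$, where $f$ and $g$ are Alexander polynomials which generate the unit ideal of $\Z[t^{\pm1}]$. Then the integral Blanchfield form of $K$ splits accordingly, so there is no algebraic obstruction to writing $K$ as a sum of knots with polynomials $f$ and $g$~\cite{Sto77}. Kim and Livingston~\cite{KL14} showed that such a splitting need not exist in smooth concordance. We can extend this in two directions.

\begin{corollary}
In each of the following cases, $f$ and $g$ generate the unit ideal of $\Z[t^{\pm1}]$.
\begin{enumerate}
\item Let $f=2t^2-5t+2$ and $g=(t^2-3t+1)^2$. There is a topologically slice knot with Alexander polynomial $fg$ which is not smoothly concordant to any sum $L\cs L'$ with $\Delta_L$ coprime to $g$ and $\Delta_{L'}$ coprime to $f$.
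\item Let $f=t^2-t+1$ and $g=2t^2-3t+2$. There is a knot with Alexander polynomial $fg$ which is not topologically concordant to any sum $L\cs L'$ with $\Delta_L$ coprime to $g$ and $\Delta_{L'}$ coprime to $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have $(2t^2-5t+2)-2(t^2-3t+1)=t$. Take $R$ to be the figure-eight knot in Construction~\ref{const:knots}. Each $K_n$ then has Alexander polynomial $fg$, and it has the required property by the proof of Theorem~\ref{thm:B}. For (2), we have $2f-g=t$, and we apply Theorem~B$'$ to $R=3_1\cs5_2$.
\end{proof}

\end{document}
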